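\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sL}{\sqrt{\mathcal L}}

\begin{document}

\title[A short proof of endpoint bounds for oscillating multipliers]
{A short proof of the endpoint bounds for oscillating multipliers on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bramati, Ciatti, Green and Wright obtained endpoint $L^p$ bounds for oscillating spectral multipliers on groups of Heisenberg type from the M\"uller--Seeger parametrix for the wave equation. We give a short proof which uses nothing about the wave equation except its finite speed of propagation.

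The argument also yields the corresponding bound on the Folland--Stein Hardy space, and it applies to all M\'etivier groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a two-step stratified Lie group of topological dimension $d$ and homogeneous dimension $Q$, and let $\cL=-\sum_k X_k^2$ be the sublaplacian formed from an orthonormal basis of the first layer. Every bounded Borel function $m$ on $[0,\infty)$ defines an operator $m(\sL)$ on $L^2(G)$. We are interested in $L^p$ bounds for multipliers modelled on
\begin{equation}\label{osc}
m_{\theta,\beta}(\lambda) \ = \ e^{i\lambda^{\theta}}\lambda^{-\theta\beta/2}\chi(\lambda), \qquad \theta,\beta\ge 0,
\end{equation}
where $\chi$ is smooth, vanishes for $\lambda\le 1$ and equals $1$ near infinity. Bramati, Ciatti, Green and Wright \cite{BCGW} proved an endpoint theorem for a class of such multipliers, and our purpose is to give a simpler proof of it. For the examples \eqref{osc} the result reads as follows.

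\begin{theorem}\label{examples}
Suppose that $G$ is of Heisenberg type, that $1<p<\infty$, and that $\theta>0$, $\theta\ne 1$. Then $m_{\theta,\beta}(\sL)$ is bounded on $L^p(G)$ exactly when $\beta/2\ge d\,|1/p-1/2|$.
\end{theorem}

The sufficiency is a special case of the main theorem of \cite{BCGW}, which is contained in Theorem \ref{Lp} below. We also reprove the Hardy space estimate on which that theorem rests in \cite{BCGW}, and we prove the necessity directly.

The statement in \cite[Theorem 1.1]{BCGW}\footnote{Our references are to the arXiv version of November 2020.} mentions two more values of $\theta$. For $\theta=0$ the sufficiency is again covered by Theorem \ref{Lp}, but the condition is not necessary, since $m_{0,\beta}=e^i\chi$. For $\theta=1$ the threshold is $(d-1)|1/p-1/2|$, and this is quoted there from earlier work. The necessity, due to Martini, M\"uller and Nicolussi Golo \cite{MMN}, will come out of our computation. The sufficiency is the theorem of M\"uller and Seeger \cite{MSe} on the wave equation, which we neither reprove nor use.

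On Euclidean space the endpoint bounds go back to Fefferman and Stein \cite{FeS} and to Miyachi \cite{Mi}. Ciatti and Wright \cite{CW} proved them on stratified groups with $Q$ in place of $d$, in line with the multiplier theorem of Christ \cite{C} and Mauceri--Meda \cite{MaMe}. On groups of Heisenberg type the open range $\beta/2>d|1/p-1/2|$ follows from the multiplier theorem of Hebisch \cite{He} and M\"uller--Stein \cite{MSt}. To reach the endpoint, \cite{BCGW} draws on much of \cite{MSe}: the sharp $L^1$ bound for the wave kernel, the subordination to the Schr\"odinger group, the estimates for the separate pieces of the parametrix, and an isotropic Hardy space $h^1_{iso}(G)$ with its interpolation theory.

We need none of these. Our argument is closest to the weighted Plancherel method of Hebisch \cite{He}, Hebisch--Zienkiewicz \cite{HZ} and Martini \cite{Ma}, and we borrow from that method the use of the difference between left and right invariant vector fields. The weighted Plancherel estimate itself fails at the exponent which corresponds to $d$, as Martini and Plewa \cite{MP} point out. We therefore cut the central frequency $\mu$ at a height $\nu$ and treat the two parts differently. Suppose that $\cL$ is localized at unit scale. The part of a kernel where $|\mu|\le\nu$ is small in $L^2$ when $\nu$ is small. The part where $|\mu|>\nu$ is concentrated where the first-layer variable is $O(1/\nu)$, however much the multiplier oscillates.

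When the kernel acts on an atom, we are free to let $\nu$ depend on the radius of the atom. The right choice gains a power of the ratio between this radius and the wavelength, and so the dyadic pieces of the multiplier can be summed. This works for ordinary atoms. It thus gives the bound on the Folland--Stein space $H^1(G)$, which was left open in \cite[Section 2]{BCGW}. Low and high frequencies, and all values of $\theta$, are handled at once.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $G$, on fixed cut-off functions and on the exponents $p,s,\theta,\beta$. The Sobolev space of order $s$ on $\R$ is denoted by $L^2_s$.

\subsection*{Outline of paper}
Section \ref{tools} lists the standard facts that we use. In Section \ref{framework} we state the general results and reduce the $L^p$ bound to an estimate on atoms, which is proved in Sections \ref{first} and \ref{final}. The last two sections are not needed for the $L^p$ bound. Section \ref{iso} treats $h^1_{iso}(G)$, and Section \ref{necessity} gives the necessity in Theorem \ref{examples}.

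\section{Groups of Heisenberg type: the standard tools}\label{tools}

In exponential coordinates $G=\R^{d_1}\times\R^{d_2}$, with $d_2\ge 1$ and
$$
(x,u)\cdot(y,v) \ = \ (x+y,\ u+v+\tfrac12[x,y]).
$$
We have $d=d_1+d_2$ and $Q=d_1+2d_2$, and the dilations are $\delta_t(x,u)=(tx,t^2u)$. Define skew-symmetric matrices $J_\mu$ by $\langle J_\mu x,y\rangle=\mu\cdot[x,y]$. The group is of \emph{Heisenberg type} if $|J_\mu x|=|\mu||x|$. Until Section \ref{necessity} we assume only that $G$ is a \emph{M\'etivier group}, that is,
\begin{equation}\label{metivier}
|J_\mu x| \ \gtrsim \ |\mu|\,|x| .
\end{equation}
For $x\ne0$ the map $\mu\mapsto J_\mu x$ then embeds $\R^{d_2}$ in $x^\perp$, and so
$$
\gamma \ := \ (d_1-d_2)/2 \ \ge \ 1/2 .
$$
The left and right invariant vector fields belonging to the standard basis $e_1,\dots,e_{d_1}$ are
$$
X_k=\partial_{x_k}+\tfrac12[x,e_k]\cdot\nabla_u, \qquad Y_k=\partial_{x_k}-\tfrac12[x,e_k]\cdot\nabla_u .
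$$
They satisfy $X_k(f*h)=f*X_kh$ and $Y_k(f*h)=(Y_kf)*h$. As balls we use the left translates of $B_r=\{|x|\le r,\ |u|\le r^2\}$, so that $|B_r|=cr^Q$ and $B_r\cdot B_r\subset B_{Cr}$.

The operator $\cL$ is injective on $L^2(G)$ and homogeneous of degree $2$. We use two further properties, which hold on every stratified group.

\begin{itemize}
\item[(a)] (Hulanicki \cite{Hu}) If $F\in{\mathcal S}(\R)$, the convolution kernel of $F(\cL)$ lies in ${\mathcal S}(G)$ and depends continuously on $F$. In particular, for even $F\in{\mathcal S}(\R)$ we have $F(\sL)f=f*K_F$ with $K_F\in{\mathcal S}(G)$.
\item[(b)] (Finite propagation speed \cite{Me}) If $F\in{\mathcal S}(\R)$ is even and $\widehat F$ is supported in $[-R,R]$, then $K_F$ is supported in $B_{CR}$.
\end{itemize}

\subsection*{Hardy spaces}
An \emph{atom of radius $r>0$} is a left translate of a function $a$ supported in $B_r$ with $\|a\|_2\le r^{-Q/2}$ and $\int a=0$. The space $H^1(G)$ of Folland and Stein \cite{FoS} consists of the sums $\sum c_ka_k$ of atoms with $\sum|c_k|<\infty$, normed by the infimum of $\sum|c_k|$. The space $h^1_{iso}(G)$ of \cite{MSe} is built in the same way from \emph{isotropic atoms}. These are the left translates of functions $a$ supported in $\{|x|+|u|\le r\}$ for some $r\le 1$, with $\|a\|_2\le r^{-d/2}$, and with $\int a=0$ if $r\le 1/2$.

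To bound $T=m(\sL)$ from either space to $L^1(G)$, with $m$ bounded, it is enough to bound $\|Ta\|_1$ uniformly on atoms. Indeed, if $f=\sum c_ka_k$ and $p_t$ is the heat kernel, then $(\sum c_kTa_k)*p_t=f*Tp_t$. Letting $t\to0$ shows that $\sum c_kTa_k$ depends only on $f$, and that it equals $Tf$ when $f\in L^2$.

Finally we use the classical interpolation theorem of Fefferman and Stein \cite{FeS}. See \cite{CoW} for the setting of spaces of homogeneous type.

\begin{itemize}
\item[(c)] Let $T_z$, $0\le{\rm Re}\,z\le1$, be uniformly bounded operators on $L^2(G)$, weakly continuous in $z$ and weakly holomorphic in the open strip. If $\|T_{1+iy}a\|_1\lesssim1$ for all $y\in\R$ and all atoms $a$ of $H^1(G)$, then $T_\sigma$ is bounded on $L^p(G)$ for $0<\sigma<1$ and $1/p=(1+\sigma)/2$.
\end{itemize}

The Euclidean proof applies unchanged. The transposes $S_z$ satisfy $\|(S_{iy}f)^\#\|_2\lesssim\|f\|_2$ and $\|(S_{1+iy}f)^\#\|_\infty\lesssim\|f\|_\infty$, where $h^\#$ is the sharp maximal function. One linearizes $h^\#$, applies Stein's interpolation theorem, and concludes with the inequality $\|h\|_{p'}\lesssim\|h^\#\|_{p'}$ for $h\in L^2$.

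\section{The general framework}\label{framework}

Fix $\phi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\Z}\phi(2^{-j}\lambda)=1$ for $\lambda>0$. For $\theta,\beta\ge0$ and $s>d/2$, the class $M_{\theta,\beta,s}$ of \cite{BCGW} consists of those $m$ for which $\sup_{0<t\le1}\|m(t\,\cdot)\phi\|_{L^2_s}$ and
$$
C_m \ := \ \sup_{t\ge1}\ \max\Bigl\{t^{\theta\beta/2}\|m(t\,\cdot)\phi\|_\infty,\ \ t^{-\theta(s-\beta/2)}\|m(t\,\cdot)\phi\|_{L^2_s}\Bigr\}
$$
are finite. Any other nontrivial cut-off gives the same class.

The exact rate of oscillation $t^\theta$ plays no part in our proof. We therefore consider multipliers $m(\lambda)=\sum_{j\in\Z}m^j(2^{-j}\lambda)$, where each $m^j$ is supported in $[1/2,2]$ and
\begin{equation}\label{hyp}
\|m^j\|_\infty\le N_j^{-\beta/2}, \qquad \|m^j\|_{L^2_s}\le N_j^{\,s-\beta/2}
\end{equation}
for some arbitrary numbers $N_j\ge1$. Up to a constant factor, every $m\in M_{\theta,\beta,s}$ has this form with $m^j=m(2^j\cdot)\phi$ and $N_j=\max(1,2^{j\theta})$. For $j<0$ the first bound follows from the second by Sobolev embedding.

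\begin{theorem}\label{Lp}
Let $G$ be a M\'etivier group, $s>d/2$ and $0\le\beta<d$. If $m$ satisfies \eqref{hyp}, and in particular if $m\in M_{\theta,\beta,s}$ for some $\theta\ge0$, then $m(\sL)$ is bounded on $L^p(G)$ whenever $d\,|1/p-1/2|\le\beta/2$.
\end{theorem}

This contains \cite[Theorem 3.1]{BCGW}, where $G$ is of Heisenberg type and $\theta\ne1$. It also gives the sufficiency in Theorem \ref{examples}. Differentiation shows that $m_{\theta,\beta}\in M_{\theta,\beta',s}$ for all $0\le\beta'\le\beta$ and all integers $s>d/2$, and we take $\beta'=2d|1/p-1/2|$.

We deduce Theorem \ref{Lp} from the limiting case $\beta=d$.

\begin{theorem}\label{H1}
Let $G$ be a M\'etivier group and $s>d/2$. If $m$ satisfies \eqref{hyp} with $\beta=d$, then
$$
\|m(\sL)f\|_{L^1(G)} \ \lesssim \ \|f\|_{H^1(G)},
$$
with a constant depending only on $G$ and $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Lp} from Theorem \ref{H1}]
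The case $\beta=0$ is trivial. For $\beta>0$ put
$$
T_z \ = \ \sum_{j\in\Z} N_j^{(\beta-dz)/2}\,m^j(2^{-j}\sL), \qquad 0\le{\rm Re}\,z\le1 .
$$
At each $\lambda>0$ the multiplier of $T_z$ is a sum of at most three terms, each holomorphic in $z$ and bounded by $1$. When ${\rm Re}\,z=1$ it satisfies \eqref{hyp} with $d$ in place of $\beta$. By Theorem \ref{H1} and (c), the operator $m(\sL)=T_{\beta/d}$ is bounded on $L^p(G)$ for $1/p-1/2=\beta/(2d)$. So is its adjoint $\overline m(\sL)$. Duality and the Riesz--Thorin theorem give the remaining exponents.
\end{proof}

Our method also recovers the isotropic estimate \cite[Theorem 3.2]{BCGW}, although we have no further use for it.

\begin{theorem}\label{h1iso}
Let $G$ be a M\'etivier group, and let $m\in M_{\theta,d,s}$ with $\theta>0$ and $s>d/2$. Put $m_{large}=\sum_{j\ge1}m\,\phi(2^{-j}\cdot)$. Then
$$
\|m_{large}(\sL)f\|_{L^1(G)} \ \lesssim \ C_m\,\|f\|_{h^1_{iso}(G)} .
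$$
\end{theorem}

\section{The first part of the proof of Theorem \ref{H1}: a single scale}\label{first}

Write $f^\mu(x)=\int f(x,u)e^{-i\mu\cdot u}\,du$, and let $P_\nu$ be the orthogonal projection on $L^2(G)$ which restricts $f^\mu$ to $|\mu|\le\nu$. It commutes with left and right translations and with functions of $\cL$. We write $\|f\|_{p,q}$ for the norm obtained by taking first the $L^q$ norm in $u$ and then the $L^p$ norm in $x$. Since $|f^\mu(x)|\le\|f(x,\cdot)\|_1$, Plancherel's theorem gives
\begin{equation}\label{bernstein}
\|P_\nu f\|_2 \ \lesssim \ \nu^{d_2/2}\|f\|_{2,1}.
\end{equation}
Young's inequality, applied in $u$ and then in $x$, gives
\begin{equation}\label{young}
\|f*h\|_{1,2}\le\|f\|_1\|h\|_{1,2}, \qquad \|f*h\|_2\le\|f\|_{1,2}\|h\|_{2,1}.
\end{equation}

We begin with the low central frequencies, for which homogeneity alone is enough. Related estimates are obtained from homogeneity in \cite[Section 2.1]{MP} and \cite[Lemma 2.2]{Y}.

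\begin{lemma}\label{low}
For even $F\in{\mathcal S}(\R)$ and $\nu>0$,
$$
\|P_\nu K_F\|_2^2 \ \lesssim \ \nu^{d_2}\int_0^\infty|F(\lambda)|^2\lambda^{d_1-1}\,d\lambda .
$$
\end{lemma}

\begin{proof}
The projection $E_\lambda={\bf 1}_{[0,\lambda]}(\sL)$ has convolution kernel ${\mathcal E}_\lambda=E_\lambda K_\eta\in L^2$, where $\eta$ is any even Schwartz function equal to $1$ on $[0,\lambda]$. The function $W(\lambda,\nu)=\|P_\nu{\mathcal E}_\lambda\|_2^2$ is nondecreasing in each variable. We have $E_\Lambda K_F=F(\sL){\mathcal E}_\Lambda$, and $E_\lambda{\mathcal E}_\Lambda={\mathcal E}_\lambda$ for $\lambda\le\Lambda$. Applying the spectral theorem and letting $\Lambda\to\infty$, we get
$$
\|P_\nu K_F\|_2^2 \ = \ \int_0^\infty|F(\lambda)|^2\,d_\lambda W(\lambda,\nu).
$$
Since ${\mathcal E}_{t\lambda}=t^Q{\mathcal E}_\lambda\circ\delta_t$, we have $W(t\lambda,t^2\nu)=t^QW(\lambda,\nu)$. By \eqref{bernstein}, $W(1,\nu)\le\|P_\nu K_\eta\|_2^2\lesssim\nu^{d_2}$, and therefore $W(\lambda,\nu)\lesssim\lambda^{d_1}\nu^{d_2}$. Moreover, for $t\ge1$,
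$$
W(\lambda,\nu) \ \le \ W(t\lambda,\nu) \ \le \ W(t\lambda,t^2\nu) \ = \ t^QW(\lambda,\nu).
$$
So $W$ is locally Lipschitz in $\lambda>0$, and $\partial_\lambda W\le QW/\lambda\lesssim\lambda^{d_1-1}\nu^{d_2}$.
\end{proof}

Fix an even Schwartz function $\psi\not\equiv0$ whose Fourier transform is nonnegative and supported in $[-1/3,1/3]$. Then $\psi>0$ on $[-3,3]$. Put $\Psi=K_\psi$. For the rest of this section $F$ is an even Schwartz function and
$$
K \ := \ K_{F\psi^3} \ = \ \Psi*K_{F\psi}*\Psi .
$$
The two outer factors are there to absorb derivatives. Since $\psi(\lambda)^2\lambda^{d_1-1}$ is bounded, Lemma \ref{low} shows that for all $f,h\in L^1(G)$,
\begin{equation}\label{sandwich}
\|P_\nu(f*K_{F\psi}*h)\|_2 \ \lesssim \ \nu^{d_2/2}\,\|F\|_2\,\|f\|_1\|h\|_1 .
\end{equation}

The bound for the high central frequencies is where we use \eqref{metivier}.

\begin{lemma}\label{high}
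For all $\nu>0$ we have $\|K-P_\nu K\|_{1,2}\lesssim\nu^{-\gamma}\|F\|_2$.
\end{lemma}

\begin{proof}
Following \cite{HZ} and \cite[Lemma 3.4]{Ma}, consider $D=-\sum_k(X_k-Y_k)^2$. As $X_k-Y_k=[x,e_k]\cdot\nabla_u$, we have $(Df)^\mu(x)=|J_\mu x|^2f^\mu(x)$. When $D^{d_1}$ is applied to $K$, each $Y_k$ falls on the left factor $\Psi$ and each $X_k$ on the right one. Thus $D^{d_1}K$ is a finite sum of terms $f*K_{F\psi}*h$, with Schwartz functions $f,h$ independent of $F$. By \eqref{metivier}, Plancherel's theorem in $u$ and \eqref{sandwich},
$$
\bigl\|(1+\nu|x|)^{2d_1}(P_{2\nu}-P_\nu)K\bigr\|_2 \ \lesssim \ \|P_{2\nu}K\|_2+\|P_{2\nu}D^{d_1}K\|_2 \ \lesssim \ \nu^{d_2/2}\|F\|_2 .
$$
The Cauchy--Schwarz inequality in $x$ now gives $\|(P_{2\nu}-P_\nu)K\|_{1,2}\lesssim\nu^{-\gamma}\|F\|_2$. Replace $\nu$ by $2^n\nu$ and sum over $n\ge0$.
\end{proof}

Let $\|a\|_1\lesssim1$ and $R,A>0$. Take $\nu=A/R$ and write
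$$
a*K \ = \ P_\nu(a*K)+a*(K-P_\nu K).
$$
We integrate over $B_R$, using Cauchy--Schwarz in $(x,u)$ for the first term and in $u$ alone for the second. This costs the factors $R^{Q/2}$ and $R^{d_2}$ respectively. Since $d_2+\gamma=d/2$, Lemma \ref{high} and \eqref{young} yield
\begin{equation}\label{key}
\int_{B_R}|a*K| \ \lesssim \ R^{d/2}\Bigl(R^{d_2/2}\|P_{A/R}(a*K)\|_2+A^{-\gamma}\|F\|_2\Bigr).
\end{equation}
Two choices of $A$ give all that we need.

\begin{proposition}\label{single}
If $a$ is an atom of radius $r$ supported in $B_r$, then for all $R>0$,
\begin{align}
\int_{B_R}|a*K| \ &\lesssim \ R^{d/2}\min(1,r)\,\|F\|_2, \label{small}\\
\int_{B_R}|a*K| \ &\lesssim \ R^{d/2}\,r^{-\gamma}\bigl(\|F\|_2+\|F\|_\infty\bigr). \label{large}
\end{align}
\end{proposition}

\begin{proof}
We have $\|a\|_1\lesssim1$. If $r\le1$, then $\|\Psi(g^{-1}\cdot)-\Psi\|_1\lesssim r$ for $g\in B_r$. Since $\int a=0$, it follows that $\|a*\Psi\|_1\lesssim\min(1,r)$. Now \eqref{small} follows from \eqref{key} with $A=1$ and \eqref{sandwich} with $f=a*\Psi$, $h=\Psi$.

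Next, $\|a\|_{2,1}\lesssim r^{d_2}\|a\|_2\le r^{-d_1/2}$. By the spectral theorem and \eqref{bernstein},
$$
\|P_\nu(a*K)\|_2 \ \lesssim \ \|F\|_\infty\|P_\nu a\|_2 \ \lesssim \ \nu^{d_2/2}r^{-d_1/2}\|F\|_\infty .
$$
So \eqref{large} follows from \eqref{key} with $A=r$.
\end{proof}

\section{The final step in the proof of Theorem \ref{H1}: summing the scales}\label{final}

Let $T=m(\sL)$ and let $a$ be an atom of radius $r$. By left invariance we may suppose that $a$ is supported in $B_r$. Since $\|m\|_\infty\le3$, Cauchy--Schwarz gives $\int_{B_{Cr}}|Ta|\lesssim1$ for any fixed $C$. It remains to estimate $Ta$ outside $B_{Cr}$.

The even functions $F_j(\lambda)=m^j(|\lambda|)/\psi(\lambda)^3$, extended by zero outside $[-2,2]$, satisfy \eqref{hyp} with $\beta=d$, up to a constant. We decompose them in the way that is customary when finite propagation speed is used, as in \cite{CGT, CS}. Let $\eta\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-1/2,1/2]$, and define even Schwartz functions $F_{j,\ell}$ by
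$$
\sum_{\ell=0}^{n}\widehat{F_{j,\ell}}(\tau) \ = \ \eta\Bigl(\frac{\tau}{2^nN_j}\Bigr)\widehat{F_j}(\tau), \qquad n=0,1,2,\dots
$$
Then $\sum_\ell F_{j,\ell}=F_j$ uniformly, and $\|F_{j,\ell}\|_\infty\lesssim\|F_j\|_\infty$. Write $R=2^\ell N_j\ge1$ and $\epsilon=s-d/2>0$. For $\ell\ge1$ the function $\widehat{F_{j,\ell}}$ is supported in $R/4\le|\tau|\le R$, so $\|F_{j,\ell}\|_2\lesssim R^{-s}\|F_j\|_{L^2_s}$. For $\ell=0$ we use $\|F_j\|_2\lesssim\|F_j\|_\infty$. In both cases
\begin{equation}\label{pieces}
R^{d/2}\|F_{j,\ell}\|_2\lesssim2^{-\ell\epsilon}, \qquad R^{d/2}\|F_{j,\ell}\|_\infty\lesssim2^{\ell d/2}.
\end{equation}

Put $T_{j,\ell}=(F_{j,\ell}\psi^3)(2^{-j}\sL)$, so that $Ta=\sum_j\sum_\ell T_{j,\ell}a$ in $L^2$. By homogeneity,
\begin{equation}\label{rescale}
T_{j,\ell}a=2^{jQ}(a_j*K_{j,\ell})\circ\delta_{2^j}, \quad\text{where}\quad a_j=2^{-jQ}a\circ\delta_{2^{-j}},\quad K_{j,\ell}=K_{F_{j,\ell}\psi^3}.
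\end{equation}
Here $a_j$ is an atom of radius $r_j=2^jr$. The Fourier transform of $F_{j,\ell}\psi^3$ is supported in $[-2R,2R]$. By (b), there is a constant $C$ depending only on $G$ such that $a_j*K_{j,\ell}$ is supported in $B_{Cr_j}\cup B_{CR}$. Proposition \ref{single} and \eqref{pieces} therefore give
$$
\int_{G\setminus B_{Cr}}|T_{j,\ell}a| \ \le \ \int_{B_{CR}}|a_j*K_{j,\ell}| \ \lesssim \ \min\Bigl\{2^{-\ell\epsilon}\min(1,r_j),\ \ 2^{\ell d/2}r_j^{-\gamma}\Bigr\}.
$$
Fix $\ell$. We use the first bound when $r_j\le2^{\ell s/\gamma}$ and the second otherwise. The sum over $j\in\Z$ is then $O((1+\ell)2^{-\ell\epsilon})$, which is summable in $\ell$. Hence $\|Ta\|_1\lesssim1$, and Theorems \ref{H1} and \ref{Lp} are proved. \qed

\section{Isotropic atoms: the proof of Theorem \ref{h1iso}}\label{iso}

Normalize $C_m=1$, and let $a$ be an isotropic atom supported in $\{|x|+|u|\le r\}$. We keep the notation of Section \ref{final}, now with $j\ge1$ and $R=2^{\ell+j\theta}$, and we abbreviate $F=F_{j,\ell}$ and $K=K_{j,\ell}$. By \eqref{rescale} we have to show that $\sum_{j,\ell}\|a_j*K\|_1\lesssim1$.

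The function $a_j$ is supported where $|x|\le r_j=2^jr$ and $|u|\le\rho_j=4^jr$, and it satisfies $\|a_j\|_2\le r_j^{-d_1/2}\rho_j^{-d_2/2}$. Hence
$$
\|a_j\|_1\lesssim1, \qquad \|a_j\|_{2,1}\lesssim r_j^{-d_1/2}, \qquad \|a_j\|_{1,2}\lesssim\rho_j^{-d_2/2}.
$$
Since $r\le1$ we have $r_j^2\le\rho_j$, and so $a_j*K$ is supported where
\begin{equation}\label{box}
|x|\lesssim r_j+R, \qquad |u|\lesssim\rho_j+R^2 .
\end{equation}

Inequality \eqref{key} holds just as well when $a$ is the Dirac mass at the origin. Taking $A=1$ and using \eqref{sandwich}, (b) and \eqref{pieces}, we get
\begin{equation}\label{iso1}
\|a_j*K\|_1 \ \lesssim \ \|K\|_1 \ \lesssim \ 2^{-\ell\epsilon}.
\end{equation}
Set $t=\max(r_j,\rho_j/R)$ and $\kappa=1/(d_2+3)$. We claim that also
\begin{equation}\label{iso2}
\|a_j*K\|_1 \ \lesssim \ 2^{\ell d/2}\bigl(2^{-j\theta}+\min(t,1/t)\bigr)^{\kappa}.
\end{equation}
A weighted geometric mean of \eqref{iso1} and \eqref{iso2} gives the bound $2^{-\ell\epsilon/2}(2^{-j\theta}+\min(t,1/t))^{\kappa'}$ for some $\kappa'>0$. For fixed $\ell$, the number $t=r\max(2^j,2^{(2-\theta)j-\ell})$ at least doubles when $j$ increases by $1$. Indeed both entries do so if $\theta\le1$, while $t=2^jr$ if $\theta\ge1$. So the double sum is bounded, and it remains to prove \eqref{iso2}.

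Suppose first that $t=\rho_j/R\ge1$. By \eqref{young},
$$
\|a_j*\Psi\|_2 \ \lesssim \ \min(\|a_j\|_2,\|a_j\|_{1,2}) \ \lesssim \ (1+r_j)^{-d_1/2}\rho_j^{-d_2/2}.
$$
As $a_j*K=(F\psi^2)(\sL)(a_j*\Psi)$, Cauchy--Schwarz on the set \eqref{box} gives
$$
\|a_j*K\|_1 \ \lesssim \ R^{d_1/2}(1+R^2/\rho_j)^{d_2/2}\|F\|_\infty \ \lesssim \ 2^{\ell d/2}(1/R+1/t)^{d_2/2},
$$
which implies \eqref{iso2}.

Suppose next that $t=r_j\ge1$. Then $r_j^2\le\rho_j\le r_jR$, so $r_j\le R$ and $\rho_j\le R^2$, and the set \eqref{box} lies in $B_{CR}$. The proof of \eqref{large} used only the bounds for $\|a\|_1$ and $\|a\|_{2,1}$. It therefore gives $\|a_j*K\|_1\lesssim2^{\ell d/2}t^{-\gamma}$.

Suppose finally that $t<1$. Again the set \eqref{box} lies in $B_{CR}$. Also $r<1/2$, so that $\int a_j=0$. The left translations by $(\tau y,\tau v)$, $\tau\in\R$, are generated by $\sum y_kY_k+v\cdot\nabla_u$. Using the cancellation and then \eqref{bernstein}, we obtain
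$$
\|P_\nu(a_j*\Psi)\|_2 \ \lesssim \ r_j\sum_k\|P_\nu Y_k\Psi\|_2+\rho_j\|\nabla_uP_\nu\Psi\|_2 \ \lesssim \ \nu^{d_2/2}(r_j+\nu\rho_j).
$$
For $A\ge1$, inequality \eqref{key} now gives $\|a_j*K\|_1\lesssim2^{\ell d/2}(A^{1+d_2/2}\,t+A^{-1/2})$. The choice $A=t^{-2\kappa}$ proves \eqref{iso2}. \qed

\section{The necessity in Theorem \ref{examples}}\label{necessity}

Now let $G$ be of Heisenberg type and $\theta>0$. Put $d^*=d$ if $\theta\ne1$ and $d^*=d-1$ if $\theta=1$.

\begin{proposition}\label{lower}
If $1<p<\infty$ and $m_{\theta,\beta}(\sL)$ is bounded on $L^p(G)$, then $\beta/2\ge d^*|1/p-1/2|$.
\end{proposition}

As Martini and M\"uller \cite{MM} do for the Schr\"odinger group, we apply stationary phase to Mehler's formula \cite{Cy}. This formula states that for ${\rm Re}\,z>0$ the kernel $p_z$ of $e^{-z\cL}$ satisfies
\begin{equation}\label{mehler}
p_z^\mu(x) \ = \ \Bigl(\frac{|\mu|}{4\pi\sinh(z|\mu|)}\Bigr)^{d_1/2}\exp\Bigl(-\frac{|x|^2}{4}|\mu|\coth(z|\mu|)\Bigr).
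\end{equation}

\begin{proof}
By duality we may take $1<p<2$. Let $b\in C_c^\infty(\R)$ and $\zeta\in C_c^\infty(\R^{d_2})$ be nontrivial and supported close to $1$ and $0$ respectively. Let $f$ be the kernel of $b(\cL)$. For large $t$ define $f_t$ and $g_t$ by
$$
f_t^\mu=\zeta(t\mu)f^\mu, \qquad g_t=\exp(it\cL^{\theta/2})f_t .
$$
Then $\|f_t\|_1\lesssim1$, and $t^{d_2}\|f_t\|_2^2\to c\|\zeta\|_2^2\|f^0\|_2^2$ as $t\to\infty$. The limit is positive, because $f^0$ is the kernel of $b(-\Delta)$ on $\R^{d_1}$. Hence $\|g_t\|_2^2\gtrsim t^{-d_2}$ and, by H\"older's inequality, $\|f_t\|_p^p\lesssim t^{-(p-1)d_2}$. If $\tilde b\in C_c^\infty(\R)$ equals $\lambda^{\theta\beta/4}$ on the support of $b$, then
$$
g_t \ = \ t^{\beta/2}\,m_{\theta,\beta}(t^{1/\theta}\sL)\,\tilde b(\cL)f_t .
$$
So $\|g_t\|_p\lesssim t^{\beta/2}\|f_t\|_p$, by dilation invariance and (a). We shall show that
\begin{equation}\label{dispersive}
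\|g_t\|_\infty \ \lesssim \ t^{-d_2-d^*/2}.
\end{equation}
The proposition then follows on letting $t\to\infty$ in
$$
t^{-d_2} \ \lesssim \ \|g_t\|_2^2 \ \le \ \|g_t\|_p^p\,\|g_t\|_\infty^{2-p} \ \lesssim \ t^{-d_2}\,t^{p\beta/2-(2-p)d^*/2}.
$$

To prove \eqref{dispersive}, use Fourier inversion to write
$$
\exp(it\cL^{\theta/2})\,b(\cL)=\frac{t}{2\pi}\int I_t(\tau)e^{it\tau\cL}\,d\tau, \qquad I_t(\tau)=\int e^{it(\lambda^{\theta/2}-\tau\lambda)}b(\lambda)\,d\lambda .
$$
Let $\omega$ be a smooth cut-off with small support which equals $1$ near $\tau_0=\theta/2$. If the support of $b$ is small enough, integration by parts shows that every Schwartz seminorm of $(1-\omega)I_t$ decays rapidly in $t$. By (a), so does the sup norm of its contribution to $g_t$. For the part $\omega I_t$ we let $z\to-it\tau$ in \eqref{mehler}, which is permitted because $t\tau|\mu|\le1$ on the support of $\omega(\tau)\zeta(t\mu)$. After replacing $\mu$ by $\mu/t$, we find that its contribution to $g_t(tx,t^2u)$ is $c\,t^{1-d_2-d_1/2}{\mathcal I}$, where
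\begin{align*}
{\mathcal I} \ &= \ \iiint e^{it\Phi}\,b(\lambda)\omega(\tau)\zeta(\mu)\Bigl(\frac{|\mu|}{\sin(\tau|\mu|)}\Bigr)^{d_1/2}d\lambda\,d\tau\,d\mu,\\
\Phi \ &= \ \lambda^{\theta/2}-\tau\lambda-w|\mu|\cot(\tau|\mu|)+u\cdot\mu, \qquad w=|x|^2/4 .
\end{align*}
The phase and the amplitude are smooth near $\xi_0=(1,\tau_0,0)$ as functions of $\xi=(\lambda,\tau,\mu)$. We need $|{\mathcal I}|\lesssim t^{-n/2}$ uniformly in $(w,u)$, where $n=d_2+2$ if $\theta\ne1$ and $n=d_2+1$ if $\theta=1$.

Since $|\mu|\cot(\tau|\mu|)=1/\tau-\tau|\mu|^2/3+O(|\mu|^4)$, the Hessian of $\Phi$ at $\xi_0$ for $w=\tau_0^2$ is
$$
\begin{pmatrix}\tau_0(\tau_0-1)&-1\\-1&-2/\tau_0\end{pmatrix}\ \oplus\ \tfrac23\tau_0^3\,{\rm Id}_{d_2}.
$$
The first block has determinant $1-\theta$. So for $\theta\ne1$ there is $\delta>0$ such that $|\nabla\Phi(\xi+h)-\nabla\Phi(\xi)|\gtrsim|h|$ whenever $|w-\tau_0^2|\le\delta$ and $\xi,\xi+h$ are close to $\xi_0$. Write $|{\mathcal I}|^2$ as an integral in $(\xi,h)$ with phase $\Phi(\xi+h)-\Phi(\xi)$. All $\xi$-derivatives of this phase are $O(|h|)$ and independent of $u$. Integration by parts in $\xi$ gives
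$$
|{\mathcal I}|^2 \ \lesssim \ \int_{\R^n}(1+t|h|)^{-n-1}\,dh \ \lesssim \ t^{-n}.
$$
For $\theta=1$ we fix $\lambda$ and argue in the same way in the variables $(\tau,\mu)$, in which the Hessian is still nondegenerate.

Finally let $|w-\tau_0^2|>\delta$. If the supports are small enough in terms of $\delta$, then
$$
|\partial_\tau\Phi| \ = \ \Bigl|\frac{w|\mu|^2}{\sin^2(\tau|\mu|)}-\lambda\Bigr| \ \gtrsim \ 1+w,
$$
while the higher $\tau$-derivatives are $O(w)$. Integration by parts in $\tau$ shows that ${\mathcal I}$ decays rapidly in $t$. This proves \eqref{dispersive}, and with it Proposition \ref{lower} and Theorem \ref{examples}.
\end{proof}

\end{document}
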